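\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\CV}{\mathcal V}
\newcommand{\CD}{\mathcal D}
\newcommand{\be}{\mathbf e}

\begin{document}
\title[Multiscale analysis at all orders]{Multiscale analysis of dispersive quad equations at all orders and for arbitrary nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the real equations on the square lattice that pass the multiscale integrability test at every order, when the linear part is $u_{00}+u_{11}+a(u_{10}+u_{01})$, the NLS limit is nonlinear, and the nonlinearity is an arbitrary power series. Up to formal point transformations there is a two-parameter family of sine-Gordon type for every $a$. In addition there are two or four equations of Tzitzeica type for $a\ne2,\frac12$, and a one-parameter family and one further equation for $a=2,\frac12$. For multilinear equations the test ends exactly at order $\ep^7$, where it removes a parameter from two of the four families found at order $\ep^6$ by Hern\'andez Heredero, Levi and Scimiterna.
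\end{abstract}

\maketitle

\section{Introduction}

Classifications of integrable partial difference equations usually fix the algebraic form of the equation in advance. The list of Adler, Bobenko and Suris \cite{ABS} assumes multilinearity and consistency around the cube, and it misses equations such as Adler's discrete Tzitzeica equation \cite{A}. The multiscale test \cite{DMS,DP} needs only a dispersive linear part.

We apply this test to the equations
\begin{equation}\label{Q}
\CQ=L+(\text{terms of degree}\ge2)=0,\qquad L=u_{00}+u_{11}+a(u_{10}+u_{01}),\qquad a\ne0,\pm1 ,
\end{equation}
where $u_{ij}=u_{n+i,m+j}$ and $\CQ$ is a real power series in the four fields, convergent or not. Two equations are \emph{equivalent} if they differ by a unit factor and a real formal point transformation $u\mapsto cu+O(u^2)$, $c\neq0$.

The multilinear equations (\ref{Q}) form the class $\CQ^+$ of Hern\'andez Heredero, Levi and Scimiterna \cite{HLS}. These authors carried the test to order $\ep^6$, for equations whose nonlinear Schr\"odinger (NLS) limit is not linear. Up to M\"obius maps fixing $0$ and the reflections $n\leftrightarrow m$, $n\to-n$, the equations that pass are
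\begin{align}
&L+(1+\tau)u_{10}u_{01}+\tau(u_{10}u_{11}+u_{00}u_{01})+u_{01}u_{11}+u_{00}u_{10}+\tau E=0,\quad a=2,\tag{E1}\\
&L+\delta(aE+E')+\tau u_{00}u_{10}u_{01}u_{11}=0,\tag{E2}\\
&L+\delta(E+aE')+\tau u_{00}u_{10}u_{01}u_{11}=0,\tag{E3}\\
&L+u_{00}u_{11}-u_{10}u_{01}+(1-a^{-1})(E-E')+(1-a^{-2})u_{00}u_{10}u_{01}u_{11}=0,\quad a\ne2,\tfrac12.\tag{E4}
\end{align}
Here $E=u_{10}u_{01}(u_{00}+u_{11})$, $E'=u_{00}u_{11}(u_{10}+u_{01})$ and $\delta=\pm1$.

These conditions are only necessary. Indeed, algebraic entropy indicates that (E2) and (E3) are not integrable for $\tau\ne0$ \cite{HLS}. Other work has examined the individual equations through symmetries, Miura maps and Lax pairs \cite{A,GRSW,LY,MX,SHL}; see also \cite{FX,X}. Integrable quad equations that are not multilinear have been constructed under a special ansatz \cite{AN}. We know of no classification by the multiscale test that goes beyond $\ep^6$ or admits a general nonlinearity.

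Our main result, Proposition \ref{main}, does both, and its conditions are necessary and sufficient. The equations are constructed as formal series, which is all that the test sees. Proposition \ref{multi} then settles the multilinear case and gives the exact order at which the test ends.

The method combines three known ideas. Zakharov and Schulman related integrability to the vanishing of resonant amplitudes \cite{ZS}. Divisibility of symbols is the basis of the symmetry approach of \cite{SW,MN}. Cancelling amplitudes inductively, by showing that they have no poles, is how the sine-Gordon and Tzitzeica models are obtained in relativistic field theory \cite{D,G,DPo}.

Section \ref{s2} turns the test into a condition on amplitudes. Section \ref{s3} contains the classification, and Section \ref{s4} some remarks. Two geometric lemmas are proved in the Appendix.

\section{The discrete multiscale integrability test at all orders}\label{s2}

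\subsection{The test}
Let $K=e^{i\kappa}$ and $\Omega=e^{-i\omega(\kappa)}$ solve
\[
P(K,\Omega):=1+K\Omega+a(K+\Omega)=0,
\]
and suppose that $P(K^\alpha,\Omega^\alpha)\ne0$ for all integers $\alpha\ne\pm1$. Expand $u=\sum_\alpha\psi^{(\alpha)}K^{\alpha n}\Omega^{\alpha m}$ with slowly varying $\psi^{(\alpha)}$. Every harmonic can be expressed through $\psi=\psi^{(1)}$ and $\bar\psi$. In the frame moving with the group velocity there remains one formal equation,
\begin{equation}\label{env}
\psi_t=F[\psi]=\sum_{\sigma\ge2}\omega_\sigma\partial^\sigma\psi-i\rho_2|\psi|^2\psi+\cdots ,
\end{equation}
where $\omega_\sigma$ is a nonzero multiple of $\omega^{(\sigma)}(\kappa)$. Each monomial of $F$ has charge one, that is, one more factor $\psi$ than $\bar\psi$. We give $\psi$, $\bar\psi$ and $\partial$ weight one.

We call such a $\kappa$ \emph{admissible} if $\omega_2\omega_3\rho_2\ne0$. As in \cite{HLS}, we assume throughout that $\rho_2\not\equiv0$. Then all but countably many $\kappa$ are admissible. (No harmonic is resonant identically, as one sees by letting $K\to\infty$, $\Omega\to-a$.)

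Put $\psi=\sum_{j\geq1}\ep^ju(j)$, $\partial=\ep\partial_\xi$ and $\partial_t=\sum_{\sigma\geq2}\ep^\sigma\partial_{t_\sigma}$. The test \cite{DP,HLS} asks that (\ref{env}) split into mutually compatible equations
\begin{equation}\label{split}
\partial_{t_\sigma}u(1)=K_\sigma[u(1)],\qquad M_\sigma u(j):=\big(\partial_{t_\sigma}-K'_\sigma[u(1)]\big)u(j)=f_\sigma(j),\quad j\ge2 .
\end{equation}
Here $K_\sigma=\omega_\sigma\partial_\xi^\sigma+\cdots$ is a flow of the NLS hierarchy. The term $f_\sigma(j)$ is a differential polynomial of charge one, without linear part, in $u(1),\dots,u(j-1)$ and their conjugates.

The equation is \emph{$A_j$-integrable} at $\kappa$ if the splitting can be carried as far as the condition $M_2f_3(j)=M_3f_2(j)$. The term $f_2(j)$ arises at order $\ep^{j+2}$. The equation is \emph{$A_\infty$-integrable} at $\kappa$ if the whole splitting exists.

\subsection{Multi-wave solutions and amplitudes}
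Put $q=(a+1)/(a-1)$, so that $q\ne0,\pm1$. The curve $P=0$ is parametrized by
\[
g(z)=(K,\Omega)=\Big(\frac{1+z}{1-z},\frac{z+q}{z-q}\Big),\qquad z=i\tan\frac\kappa2 .
\]
We multiply such pairs componentwise, so $g(-z)=g(z)^{-1}$. Let $\varphi(z)=(1-z)(z-q)$ and $\be(z)=\varphi(z)(1,K,\Omega,K\Omega)$, regarded as a value of $(u_{00},u_{10},u_{01},u_{11})$. The linear forms
\[
X=\frac{u_{11}-u_{00}-u_{10}+u_{01}}{4q},\qquad Y=\frac{u_{00}+u_{11}}{2(1+q)},\qquad Z=\frac{u_{11}-u_{00}+u_{10}-u_{01}}4
\]
take the values $1,z,z^2$ on $\be(z)$. After multiplication by a unit,
\[
\CQ=L+R_2+R_3+\cdots,
\]
where $R_N$ is a form of degree $N$ in $X,Y,Z$.

The \emph{symbol} $\hat R_N(z_1,\dots,z_N)$ is the $N$-th differential of $R_N$ evaluated on $\be(z_1),\dots,\be(z_N)$. The symbols are exactly the symmetric polynomials of degree at most two in each variable. Equivalently, they are the quadratic forms in the elementary symmetric functions $s_0=1,s_1,\dots,s_N$.

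For $S\subset\{1,\dots,N\}$ put
\[
g_S=(K_S,\Omega_S)=\prod_{i\in S}g(z_i),\qquad P_S=P(g_S),\qquad D_S=P_S\prod_{i\in S}\varphi(z_i),
\]
and write $D_N$ when $S$ is the whole set. Up to a constant, $D_N$ is the symbol of $u_{00}^N+u_{11}^N+a(u_{10}^N+u_{01}^N)$. So the transformation $u\mapsto u+cu^N$ fixes $R_k$ for $k<N$ and adds an arbitrary multiple of $D_N$ to $\hat R_N$.

Set $\gamma=4q(q+1)$ and $\Pi(z)=\varphi(z)\varphi(-z)=(1-z^2)(q^2-z^2)$. Direct expansion gives
\begin{gather*}
D_2=\frac{4q}{q-1}\,d(z_1,z_2),\qquad d(z,w)=(1+zw)(q^2+zw)-(z+w)^2,\\
D_3=\gamma(z_1+z_2)(z_1+z_3)(z_2+z_3).
\end{gather*}
The last formula implies
\begin{equation}\label{lin}
\varphi(z)\,P\big(g(z)g(w+\eta)g(w)^{-1}\big)=\frac{\gamma\eta\,(z^2-w^2)}{\Pi(w)}+O(\eta^2).
\end{equation}
Let $\CV_N=\{D_N=0\}\subset(\mathbb P^1)^N$ be the resonance variety. On it we define the \emph{output} $z_0$ by $g(z_0)=\prod_i g(z_i)$.

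\begin{lemma}\label{geo}
\textup{(a)} As a quadratic form in $s_0,\dots,s_N$, $D_N$ has rank $3$ for $N=2$ and rank $4$ for $N\ge3$.

\textup{(b)} For $N\ge4$, $D_N$ is irreducible in $\mathbb C[z_1,\dots,z_N]$.

\textup{(c)} For $N\ge4$, any $N-1$ of $z_0,\dots,z_N$ are local coordinates at a generic point of $\CV_N$.

\textup{(d)} If $P(h\,g(z))\equiv0$ with $h\in(\mathbb C^*)^2$, then $h=(1,1)$.
\end{lemma}

Let $\zeta_i$ be commuting parameters with $\zeta_i^2=0$. Equation (\ref{Q}) has a unique \emph{multi-wave solution}
\[
u=\sum_{S\ne\emptyset}U_S\,K_S^n\Omega_S^m\prod_{i\in S}\zeta_i,\qquad U_{\{i\}}=\varphi(z_i).
\]
Write $J_S=U_S(1,K_S,\Omega_S,K_S\Omega_S)$, and let $\be_S$ be the componentwise product of the $\be(z_i)$, $i\in S$. For $|S|\ge2$ the coefficients are given by
\begin{equation}\label{rec}
J_S=-W_S\frac{\be_S}{D_S},\qquad W_S=\sum_{k\ge2}\ \sum_{S=S_1\sqcup\dots\sqcup S_k}d^kR_k(J_{S_1},\dots,J_{S_k}),
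\end{equation}
where the inner sum runs over unordered partitions.

We call $W_N=W_{\{1,\dots,N\}}$ the \emph{amplitude}. It is a symmetric rational section of $\mathcal O(2,\dots,2)$, equal to $\hat R_N$ plus terms built from $R_2,\dots,R_{N-1}$. A \emph{channel} is a proper subset $S$ with $|S|\ge2$. It is \emph{singular} where $D_S=0$, and $W_N$ can have poles only there. A point transformation tangent to the identity changes $U_S$ by products of coefficients of proper subsets. Hence it preserves the restriction of $W_N$ to $\CV_N$.

The recursion is linear in each $J_S$. So, near a point where $g_S=g(y)$, the terms of $W_N$ that contain $J_S$ behave as
\begin{equation}\label{fact}
-\frac{W_{|S|}(z_S)\;W_{N-|S|+1}(y,z_{S^c})}{\varphi(y)P_S},
\end{equation}
provided the two factors in the numerator have no singular channel. If any two singular channels intersect without being nested, no term contains two of them, and the contributions (\ref{fact}) add.

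\subsection{The $A_\infty$-integrability conditions}

\begin{prop}\label{crit}
Let $\kappa$ be admissible. Equation \eqref{Q} is $A_\infty$-integrable at $\kappa$ if and only if $W_N$ vanishes on $\CV_N$ for every $N\ge4$. In particular, the property does not depend on $\kappa$.
\end{prop}

\begin{proof}
For odd $N$ take wave numbers $\alpha_i(\kappa+k_i)$, with $\alpha_i=\pm1$ and $\sum\alpha_i=1$. Put
\[
\Delta[\mu]=\sum\alpha_i\mu(k_i)-\mu\Big(\sum\alpha_ik_i\Big).
\]
Near $k=0$, $D_N$ is a unit times $\Delta[\omega(\kappa+\cdot)]$, whose lowest term is a nonzero multiple of $\Delta[k^2]$. The form $\Delta[k^2]$ has rank $N-1$, so it is irreducible for $N\ge5$. It then does not divide $\Delta[k^3]$, because $(0,3,3)$ and $(1,1,4)$ have equal sums and equal sums of squares, but different sums of cubes.

\emph{Necessity for odd $N\ge5$.} Build the multi-wave solution of (\ref{split}) whose terms linear in $\zeta$ are the given waves, placed in $u(1)$ and $\bar u(1)$. The $t_2$-equations determine its coefficients $u_S(j)$ as rational functions of $k$. Their denominators are products of the forms $\Delta[k^2]$ of subsets of $S$.

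This solution also satisfies the other equations (\ref{split}). Indeed, by compatibility the error solves the linearized $t_2$-equations, and it has no terms linear in $\zeta$, so it is zero. For $S=\{1,\dots,N\}$, the $t_3$-equation expresses $\Delta[k^3]\,u_S(j)$ through coefficients of proper subsets. Hence $u_S(j)$ has no pole on $\Delta[k^2]=0$.

By uniqueness, the $u_S(j)$ are the homogeneous terms of the expansion of $U_S/\prod\varphi(z_i)$ at $k=0$. Let $\tilde W$ be the polynomial obtained by multiplying $W_N$ by the $D_{S'}$ of all channels. Then $\tilde W=D_N\Xi$, where $\Xi$ is a series of homogeneous rational functions with no pole on $\Delta[k^2]=0$. Comparing terms from the lowest degree upwards shows that each of these functions is a polynomial. Thus $D_N$ divides $\tilde W$ as a formal series at $k=0$, and therefore in the local ring. By Lemma \ref{geo}(b), $W_N$ vanishes on $\CV_N$.

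\emph{Necessity for even $N\ge4$.} Suppose $W_N$ does not vanish on $\CV_N$. Take a generic point $(z_1,\dots,z_N)$ of $\CV_N$ with output $y$, and a generic point $(y,z_{N+1},\dots,z_{2N-1})$ of $\CV_N$. Together they give a point of $\CV_{2N-1}$ at which $S=\{1,\dots,N\}$ is singular.

We may assume that no other channel is singular. Channels nested with $S$ or disjoint from it are channels of the two generic points. Any other channel is $A\cup B$ with $\emptyset\ne A\subsetneq S$ and $\emptyset\ne B\subset S^c$. Move the first point at fixed $y$. By Lemma \ref{geo}(c,d), $P_{A\cup B}$ can vanish identically only if $g_B=(1,1)$ or $g(y)g_B=(1,1)$. Both fail at a generic second point.

By (\ref{fact}), $P_SW_{2N-1}$ is regular and nonzero at this point. This contradicts the odd case.

\emph{Sufficiency.} By (\ref{rec}) and induction, the $U_S$ have poles only on $d(z_i,z_j)=0$ and $z_i+z_j=0$. Near $k=0$ this leaves only $k_i=k_j$ with $\alpha_i=-\alpha_j$.

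Fix $\sigma$, let $\mu(k)=\omega_\sigma(ik)^\sigma$, and multiply each $\zeta_i$ by $\exp(\alpha_i\mu(k_i)t')$. Define $G_\sigma$, degree by degree, by requiring that the first harmonic of the multi-wave solution satisfy $\psi_{t'}=G_\sigma[\psi]$. We claim that the symbols $\hat G_N$ of $G_\sigma$ are power series in $k$.

Assume this below degree $N$. Then the denominator of $\hat G_N$ is a product of factors $k_i-k_j$. The flows $F$ and $G_\sigma$ commute on all multi-wave solutions, so
\[
\Delta[f]\,\hat G_N=\Delta[\mu]\,\hat F_N+(\text{a power series built from lower symbols}),
\]
where $f$ is the symbol of the linear part of $F$. For $N=3$, with $\alpha=(1,1,-1)$, the last term is absent, and $\Delta[f]$ is a unit times $(k_1-k_3)(k_2-k_3)$, which divides $\Delta[\mu]$. For $N\ge5$, $\Delta[f]$ is irreducible and prime to each $k_i-k_j$. In both cases $\hat G_N$ is a power series.

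A field without linear part that commutes with $F$, or with $K_2$, is zero, as its lowest symbol shows. Consequently the $G_\sigma$ commute, $F=\sum G_\sigma$, and the lowest-weight part of $G_\sigma$ is $K_\sigma$. Expanding $\partial_{t_\sigma}\psi=\ep^{-\sigma}G_\sigma[\psi]$ in powers of $\ep$ gives (\ref{split}).
\end{proof}

\section{Dispersive equations on the square lattice}\label{s3}

Let $\pm c_1,\pm c_2$ be the roots of $d(c,c)=c^4+(q^2-3)c^2+q^2$. Note that $a=2,\frac12$ corresponds to $q^2=9$.

\begin{prop}\label{main}
An equation \eqref{Q} with $\rho_2\not\equiv0$ is $A_\infty$-integrable if and only if it is equivalent to one of the equations specified by the following data.
\begin{itemize}
\item[(I)] For any $a$: $R_2=0$ and $R_3=Y(\beta_0X^2+\beta_1Y^2+\beta_2Z^2)$, with $\beta\in\mathbb R^3\setminus\{0\}$ taken up to a positive factor.
\item[(II)] For $a\ne2,\frac12$: $R_2=Z^2-(p_1+p_2)Y^2+p_1p_2X^2$, with $p_i\in\{c_i^2,\,-\frac12(c_i^2+q^2)\}$ chosen so that $R_2$ is real. There are four choices if $a<0$ or $\frac12<a<2$, and two otherwise.
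\item[(III)] For $a=2,\frac12$: $R_2=\beta_0(Y^2+3X^2)+\beta_1(Z^2+3Y^2)$, with $(\beta_0:\beta_1)\in\mathbb{RP}^1$.
\item[(IV)] For $a=2,\frac12$: $R_2=Y(Z+3X)$.
\end{itemize}
Each datum extends to an $A_\infty$-integrable equation, which is unique up to equivalence. Different data give inequivalent equations. In case \textup{(I)} the equation can be taken odd in $u$.
\end{prop}

The proof occupies Sections \ref{low}--\ref{high}.

\subsection{The five- and six-wave conditions}\label{low}
We call $(z_1,z_2,z_3)$ a \emph{triple} if $g(z_1)g(z_2)g(z_3)=(1,1)$. This means $s_1+s_3=0$ and $s_2=-q^2$. So the triples are the fibres of the odd cubic map
\[
\lambda(z)=\frac{z(z^2-q^2)}{z^2-1},\qquad \lambda(z)-\lambda(w)=\frac{(z-w)\,d(z,w)}{(z^2-1)(w^2-1)} .
\]
In a triple,
\begin{equation}\label{sp}
z_1+z_2=\frac{(q^2-1)z_3}{1-z_3^2},\qquad z_1z_2=\frac{z_3^2-q^2}{1-z_3^2},\qquad \prod_i(1-z_i^2)=(1-q^2)^2 .
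\end{equation}
The restrictions of $W_2$ to $\CV_2$ and of $W_3$ to $\CV_3$ are therefore described by
\[
W_2(z_1,z_2)=\nu(z_3)=\frac{v(z_3)}{(1-z_3^2)^2},\qquad T(z,w)=W_3(z,w,-w).
\]
The map $R_2\mapsto v$ is onto the real polynomials of degree at most four.

The function $T$ is a section of $\mathcal O(2,4)$, even in $w$. It has at most simple poles, on $d(z,\pm w)=0$; the channel $\{w,-w\}$ gives no pole since $P(1,1)\ne0$. On $(z,w,-w)$ we have $(s_1,s_2,s_3)=(z,-w^2,-zw^2)$. So changing $R_3$ adds to $T$ an arbitrary polynomial of bidegree at most $(2,4)$ that is even in $w$. Finally, $\rho_2$ is a nonzero multiple of $T(z,z)$. Put
\[
\Phi(z,w)=\frac{T(z,w)}{z^2-w^2},\qquad \Phi_+(z,w)=\Phi(z,w)+\Phi(-z,w).
\]

We now compute the poles of $W_4$ and $W_5$ along three divisors, with $(z_1,z_2,z_3)$ a triple. At their generic points the resonance variety is smooth, and $\eta$ below is a local equation of the divisor. The singular channels intersect pairwise without being nested, so (\ref{lin}) and (\ref{fact}) apply.

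\emph{The divisor $\CD_1\subset\CV_4$ of points $(z_1,z_2,w,-w)$.} Replace the third entry by $w+\eta$. The singular channels are $\{z_1,w,-w\}$, $\{z_2,w,-w\}$ and $\{z_1,z_2\}$. In the last one, $g(z_1)g(z_2)=g(z_0)g(w)g(w+\eta)^{-1}$ with $z_0\to-z_3$, so $\eta$ enters with the opposite sign. The polar part of $W_4$ is
\begin{equation}\label{c1}
-\frac{\Pi(w)}{\gamma\eta}\,\nu(z_3)\big[\Phi(z_1,w)+\Phi(z_2,w)-\Phi(-z_3,w)\big].
\end{equation}

\emph{The divisor $\CD_2\subset\CV_4$ of points $(z_1,z_2,z_3,z)$.} Put $z_0=z+\eta$. The singular channels are the pairs $\{z_j,z_k\}$, with $g(z_j)g(z_k)=g(-z_i)g(z+\eta)g(z)^{-1}$. The polar part of $W_4$ is
\begin{equation}\label{c2}
\frac{\Pi(z)}{\gamma\eta}\sum_{i=1}^3\nu(z_i)\Phi(z,z_i).
\end{equation}

\emph{The divisor $\CD_3\subset\CV_5$ of points $(w,-w,w',-w',z)$.} Shift the first and third entries by $\eta$ and $\eta'$, and put $\theta=\gamma\eta/\Pi(w)$, $\theta'=\gamma\eta'/\Pi(w')$. To first order the resonance condition is $\theta(z^2-w^2)+\theta'(z^2-w'^2)=0$. The channel $\{w,-w,x\}$ contributes $-\Phi(x,w)T(z,w')/\theta$ for $x=z,\pm w'$. The three channels containing $\pm w'$ contribute symmetrically. The polar part of $W_5$ is therefore
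\begin{equation}\label{c3}
-\frac{z^2-w'^2}{\theta}\big[\Phi_+(w',w)\Phi(z,w')-\Phi_+(w,w')\Phi(z,w)\big].
\end{equation}

By Proposition \ref{crit}, all three expressions vanish for an $A_\infty$-integrable equation.

\subsection{Classification of the quadratic and cubic terms}
We find all $(v,T)$ with $T(z,z)\not\equiv0$ for which (\ref{c1})--(\ref{c3}) vanish.

If (\ref{c3}) vanishes and $\Phi_+\not\equiv0$, then $\Phi(z,w)/\Phi(z,w')$ is independent of $z$. This is impossible, since $\Phi(\cdot,w)$ has a pole at $w$ and $\Phi(\cdot,w')$ does not. So (\ref{c3}) vanishes exactly when $\Phi$ is odd in $z$.

\emph{The case $v=0$.} A point transformation gives $R_2=0$, so $T$ is a polynomial. It is odd in $z$ exactly when
\[
T=2z(\beta_0-3\beta_1w^2+\beta_2w^4).
\]
This is the function $T$ of the cubic term in (I). The expressions (\ref{c1}) and (\ref{c2}) vanish trivially.

\emph{The case $v\ne0$.} Let $(w_1,w_2,w_3)$ be the triple with $w_1=w$. By (\ref{lin}) and (\ref{fact}),
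\[
\operatorname*{Res}_{z=w_2}T=\frac{\nu(w_3)\nu(-w_2)\Pi(w_2)}{\gamma(w_2^2-w_3^2)}.
\]
We have $(w_2+w)(w_2+w_3)=w_2^2-q^2$ and $(w_2-w)(w_2-w_3)=(w_2^2-1)\lambda'(w_2)$. Using also that $T$ is even in $w$, we get
\[
\operatorname*{Res}_{z=\pm w_2}\Phi=\frac{\nu(\pm w_3)\nu(\mp w_2)}{\gamma\lambda'(w_2)} .
\]
An odd function has equal residues at opposite points. Hence
\begin{equation}\label{S}
\nu(w_2)\nu(-w_3)=\nu(-w_2)\nu(w_3)=:\gamma\, r(w).
\end{equation}
By (\ref{sp}), the function
\[
b(w):=(1-w^2)^2r(w)=\frac{(1-w^2)^4\,v(w_2)v(-w_3)}{\gamma(1-q^2)^4}
\]
is a nonzero even polynomial of degree at most eight.

As a function of $z$, $\Phi$ is odd and finite at infinity, with at most simple poles at the points $\pm w_j$. So
\[
\Phi=\sum_j\frac{2z\,r_j}{\lambda'(w_j)(z^2-w_j^2)},\qquad r_2=r_3=r(w).
\]
Comparison of poles gives two identities, in which $(z_1,z_2,z_3)$ is the triple containing $z$:
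\begin{equation}\label{id}
\sum_j\frac{2z}{\lambda'(w_j)(z^2-w_j^2)}=\frac{2\lambda(z)}{\lambda(z)^2-\lambda(w)^2}=\sum_i\frac{2z_i}{\lambda'(w)(z_i^2-w^2)} .
\end{equation}
The vanishing of (\ref{c1}) now says $\sum_i\Phi(z_i,w)=0$. By (\ref{id}) this means $r_1+r_2+r_3=0$. Therefore
\begin{gather}
\Phi=r(w)\left[\frac{2\lambda(z)}{\lambda(z)^2-\lambda(w)^2}-\frac{6z}{\lambda'(w)(z^2-w^2)}\right],\label{Phi}\\
T=2z\,b(w)\left[\frac{\Pi(z)}{d(z,w)d(z,-w)}-\frac3{d(w,w)}\right].\label{T}
\end{gather}
Since $T$ has poles only on $d(z,\pm w)=0$, it follows that
\begin{equation}\label{Dv}
d(w,w)\ \text{ divides }\ b(w).
\end{equation}

Conversely, let $v\ne0$ satisfy (\ref{S}) and (\ref{Dv}). Then (\ref{T}) is a section of $\mathcal O(2,4)$, even in $w$, with the poles and residues prescribed by $v$. So it is attained by a suitable $R_3$. It makes (\ref{c1}) and (\ref{c3}) vanish. It also makes (\ref{c2}) vanish: $\nu(z_i)r(z_i)$ is independent of $i$ by (\ref{S}), and by (\ref{id}) the bracket in (\ref{Phi}) sums to zero as $w$ runs over a triple. Moreover $T(z,z)=-4zb(z)/d(z,z)\not\equiv0$.

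It remains to solve (\ref{S}) and (\ref{Dv}). Condition (\ref{S}) says that $v(z)/v(-z)$ is a rational function of $\lambda$. Its degree is at most four, so it is $0$ or $3$. Hence there are three possibilities:
\begin{itemize}
\item $v$ is even;
\item $v$ is odd;
\item $v$ is $1$ or $z$ times a cubic whose zeros form a fibre of $\lambda$ over a real value.
\end{itemize}
In the last two cases, the zeros of $v$ other than $0$ and $\infty$ lie over a single pair of values $\pm\lambda_0$.

Let $q^2\ne9$. The discriminant of $d(c,c)$ in $c^2$ is $(q^2-1)(q^2-9)$. So $\pm c_1,\pm c_2$ are four simple critical points of $\lambda$. Their critical values are distinct, since $\lambda$ has degree three, and so they differ from $0$ and $\infty$. The critical fibres are $(c_i,c_i,c_i')$, with $c_ic_i'=-\frac12(c_i^2+q^2)$.

Condition (\ref{Dv}) reads $v(c_i)v(-c_i')=0$ for $i=1,2$. This excludes the last two possibilities. Thus $v$ is even and vanishes at $\pm c_i'$ or at $\pm c_i$, for each $i$. By (\ref{sp}), $W_2$ is then a multiple of $(z_1z_2-p_1)(z_1z_2-p_2)$, with $p_i=c_i^2$ or $p_i=c_ic_i'$. This is (II).

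All four choices are real if $(q^2-1)(q^2-9)>0$, that is, if $a<0$ or $\frac12<a<2$. Otherwise $c_1^2$ and $c_2^2$ are complex conjugate, and only the two choices of the same kind for both $i$ are real.

Let $q^2=9$. Then $d(w,w)=(w^2+3)^2$, and $c=i\sqrt3$ is a triple point of $\lambda$ with the non-real value $3c$. Both $w_2-c$ and $w_3-c$ vanish to first order at $w=c$. So $\operatorname{ord}_cb=\operatorname{ord}_cv+\operatorname{ord}_{-c}v$. Since $v$ is real, (\ref{Dv}) says that $z^2+3$ divides $v$. This excludes the third possibility. By (\ref{sp}), an even $v$ gives $W_2\propto(z_1z_2+3)(\beta_0+\beta_1z_1z_2)$, which is (III). An odd $v$ gives $W_2\propto(z_1+z_2)(z_1z_2+3)$, which is (IV).

Scaling $u$ by $c$ multiplies $v$ by $c$ and $T$ by $c^2$. Hence the listed data are pairwise inequivalent.

\subsection{Classification at all higher orders}\label{high}
\emph{Uniqueness.} Take two $A_\infty$-integrable equations with the same $v$ and $T$, and suppose their $R_k$ agree for $k<N$. The difference of their symbols $\hat R_N$ vanishes on $\CV_N$. By Lemma \ref{geo}(a) it is a multiple of $D_N$, so a point transformation removes it. By induction the equations are equivalent.

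\emph{Existence.} Choose $R_2$ and $R_3$ so that (\ref{c1})--(\ref{c3}) vanish. Let $N\ge4$, and suppose that $W_k$ vanishes on $\CV_k$ for $4\le k<N$. We show that $W_N$ has no pole on $\CV_N$.

By (\ref{rec}) and the induction hypothesis, the poles of $W_N$ in $(\mathbb P^1)^N$ lie on the hypersurfaces $d(z_i,z_j)=0$ and $z_i+z_j=0$. By (\ref{fact}) they are simple, with the following residues.
\begin{itemize}
\item On $d(z_1,z_2)=0$ the residue is a multiple of $W_{N-1}(y,z_3,\dots,z_N)$, where $g(y)=g(z_1)g(z_2)$.
\item On $z_1+z_2=0$ the singular channels are the sets $\{1,2,k\}$. The residue is a multiple of $\sum_{k\geq3}\Phi(z_k,z_1)\,W_{N-2}(z_3,\dots,z_N)$.
\end{itemize}
Let $\CD$ be an irreducible divisor of $\CV_N$ contained in one of these two hypersurfaces, say $H$. One special case is treated in the Appendix.

\begin{lemma}\label{corner}
If $N\ge4$ and $(z_1,z_2)$ is constant on $\CD$, then $W_N$ has no pole along $\CD$.
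\end{lemma}

Otherwise $(z_1,z_2)$ is a generic point of its curve. There $D_N$ restricts on $H$ to a unit times $D_{N'}$, where $N'=N-1$ or $N-2$ respectively. So $\CD$ is a component of the preimage of $\CV_{N'}$, and $\CV_N$ meets $H$ transversally at its generic point.

If $N'\ge4$, Lemma \ref{geo}(c) shows that $\CD$ lies in no other polar hypersurface. The residue vanishes on $\CD$ by the induction hypothesis, so there is no pole. If $N'\le3$, then up to a permutation $\CD$ is a component of $\CD_1$, $\CD_2$ or $\CD_3$. There the polar parts vanish by our choice of $R_2$ and $R_3$.

Thus $W_N$ has no pole on $\CV_N$. Being symmetric, it descends to a rational section of $\mathcal O(2)$, without poles, on the quadric $D_N=0$ in the projective space with coordinates $s_0,\dots,s_N$. A quadric of rank four is normal, so this section is regular. It is then the restriction of a quadratic form in $s_0,\dots,s_N$, which can be taken real. Subtracting this form from $\hat R_N$ makes $W_N$ vanish on $\CV_N$ and does not affect the lower amplitudes.

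In case (I) we may take $R_N=0$ for even $N$, because then $W_N\equiv0$. Together with Proposition \ref{crit}, this proves Proposition \ref{main}. \qed

\subsection{Multilinear equations: classification at order $\ep^7$}

\begin{prop}\label{multi}
For a multilinear equation \eqref{Q} with $\rho_2\not\equiv0$ the following are equivalent:
\begin{itemize}
\item[(i)] it is $A_5$-integrable at every admissible $\kappa$;
\item[(ii)] it is $A_\infty$-integrable;
\item[(iii)] up to M\"obius maps fixing $0$ and reflections, it is \textup{(E1)}, \textup{(E4)}, or \textup{(E2)} or \textup{(E3)} with $\tau=0$.
\end{itemize}
For $\tau\ne0$, equations \textup{(E2)} and \textup{(E3)} fail the $A_5$ condition at all but finitely many admissible $\kappa$. Since they are $A_4$-integrable \cite{HLS}, the order $\ep^7$ cannot be lowered.
\end{prop}

We use the following lemma, in which ``regular'' means analytic at the constant solution.

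\begin{lemma}\label{sym}
\textup{(a)} If \eqref{Q} has a nonzero regular symmetry $u_t=G(u_{-k,0},\dots,u_{k,0})$, then it is $A_\infty$-integrable.

\textup{(b)} Suppose a regular map of the same form, with nonzero linear part, takes solutions of one equation \eqref{Q} to solutions of another with the same $a$. Then one equation is $A_\infty$-integrable if and only if the other is.
\end{lemma}

\begin{proof}
Let $\mu$ be the symbol of the linear part, viewed as a rational function of $z$.

(a) We have $G(0)=0$ because $P(1,1)\ne0$. By uniqueness, $G$ acts on the multi-wave solution as $\sum\mu(z_i)\zeta_i\partial_{\zeta_i}$. In particular $\mu\ne0$, since $G\ne0$. Comparing coefficients, $U_S$ times a factor equal to $\sum\mu(z_i)-\mu(z_0)$ on $\CV_N$ is a combination of coefficients of proper subsets. So it is enough to show that this factor does not vanish identically on $\CV_N$ for $N\geq4$.

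Suppose it does, and vary three inputs with the others and $z_0$ fixed. This shows that $d\mu$ is a combination of $d\log K$ and $d\log\Omega$. A rational $\mu$ is then constant, and $(N-1)\mu=0$, a contradiction.

(b) The image of a multi-wave solution is a multi-wave solution with parameters $\mu(z_i)\zeta_i$. So near a generic point of $\CV_N$, the two coefficients $U_S$ differ by a unit factor and a regular term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{multi}]
(ii)$\Rightarrow$(i) is clear.

(iii)$\Rightarrow$(ii). Reflections preserve the vanishing of amplitudes, so it suffices to treat the four equations. For $\tau=0$, (E2) and (E3) have three-point symmetries regular at $u=0$ \cite[\S3.4]{HLS}.

For (E4), put $h=h_0(1+u/a)/(1-u)$, with $h_0^2=a(a-2)/(1-2a)$ and $c=-h_0^3/a$. As observed in \cite{HLS}, this gives Adler's equation
\[
h_{00}h_{11}(c^{-1}h_{10}h_{01}-h_{10}-h_{01})+h_{00}+h_{11}-c=0 .
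\]
It has a five-point symmetry whose denominators are shifts of $h_{-1,0}h_{00}h_{10}-c$ \cite[\S5]{A}. These equal $-(1+a)c\ne0$ at $h=h_0$, so Lemma \ref{sym}(a) applies.

For (E1) the amplitudes depend polynomially on $\tau$, so we may assume $\tau\ne0,1$. The substitution $u=\frac{1-\tau}\tau x-1$ gives \cite{HLS}
\[
x_0x_1(1+x_0')+x_0'x_1'(1+x_1)+x_1x_0'+\chi=0,\qquad \chi=\frac{(\tau-3)\tau^2}{(1-\tau)^3}.
\]
Here subscripts are shifts in $n$, and the prime is the shift in $m$. Put $F_0=x_{-1}x_0x_1-\chi$ and $y_0=(x_0x_1+\chi)/F_0$. This map is given in \cite{HLS} for $\chi=-1$; see also \cite{GRSW}. For any $\chi$, the equation and its shift give $(1+x_1)F_0'=(1+x_{-1}')F_0$, and then
\begin{gather*}
1+y_0=\frac{x_0x_1(1+x_{-1})}{F_0},\qquad y_0'=\frac{x_1(\chi-x_0-x_0'-x_0x_0')}{(1+x'_{-1})F_0},\\
1+y_0+y_0'=-\frac{x_1x_0'(1+x_0)}{F_0}.
\end{gather*}
Substituting these expressions yields
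\[
y_0(1+y_1)+y_1'(1+y_0+y_0')=0 .
\]
This equation has the symmetry $\dot y_0=y_0(1+y_0)(y_2y_1-y_{-1}y_{-2})$ \cite{SHL}. At $u=0$ we have $F_0=3\tau^2/(1-\tau)^3\ne0$, $\partial y_0/\partial x_{-1}\neq0$ and $y=-\frac23$. Around $y=-\frac23$ the last equation has the form (\ref{Q}) with $a=2$. Both parts of Lemma \ref{sym} now apply.

(i)$\Rightarrow$(iii). By the classification of \cite{HLS}, we need only exclude $\tau\ne0$ in (E2) and (E3). For $\tau=0$ these equations are odd and produce only odd harmonics. The quartic term creates the harmonics $0,\pm2,\pm4$ at order $\ep^4$. These first act on the first harmonic at order $\ep^7$, through the quartic term again. So, through weight seven, $F$ changes only by a nonzero multiple of $\tau^2\Gamma(\kappa)|\psi|^6\psi$, with $\Gamma$ computed as follows.

Let $\theta_{1,2}=(\kappa\mp\omega)/2$, so that $\cos\theta_1+a\cos\theta_2=0$. On a plaquette a plane wave takes the values $\cos(\phi\pm\theta_1)$ and $\cos(\phi\pm\theta_2)$. Their product is $\frac14\sum_{\alpha=0,2,4}h_\alpha\cos\alpha\phi$, where
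\[
h_0=\tfrac12+\cos2\theta_1\cos2\theta_2,\qquad h_2=\cos2\theta_1+\cos2\theta_2,\qquad h_4=\tfrac12 .
\]
The variation of the product in the direction $\cos\alpha\phi$ has $\cos\phi$-component $\frac12l_\alpha$. Summing over $(i,j)=(1,2),(2,1)$,
\begin{gather*}
l_0=\sum\cos\theta_i(1+2\cos2\theta_j),\qquad l_4=\sum\tfrac12\cos5\theta_i,\\
l_2=\sum\big[\tfrac12\cos\theta_i+(\tfrac12+\cos2\theta_j)\cos3\theta_i\big].
\end{gather*}
Hence
\[
\Gamma=\sum_{\alpha=0,2,4}\frac{h_\alpha l_\alpha}{\cos\alpha\theta_1+a\cos\alpha\theta_2}.
\]
This is a rational function of $\cos\theta_2$. As $\cos\theta_2\to0$,
\[
\Gamma\sim\Big(-\frac32+4+\frac54\Big)\frac{1-a}{1+a}\cos\theta_2 ,
\]
so $\Gamma$ has finitely many zeros.

Suppose that $\Gamma(\kappa)\ne0$ and that the equation with $\tau\neq0$ is $A_5$-integrable at $\kappa$. The equation with $\tau=0$ is also $A_5$-integrable, as shown above. The operator $M_2$ is injective on polynomials without linear part, as the lowest symbol shows. So the lower-order data (\ref{split}) of the two equations coincide. The difference $\tilde f$ of their terms $f_3(5)$ then satisfies
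\[
M_2\tilde f=C\,M_3\big(|u(1)|^6u(1)\big),\qquad C\ne0 .
\]
It follows that $\tilde f$ has no terms of degree below seven. Its terms of degree seven in $u(1)$ alone show that $\Delta[k^2]$ divides $\Delta[k^3]$ for $N=7$, which is false.
\end{proof}

\textbf{Notes.} The multilinear equations sit in Proposition \ref{main} as follows.
\begin{itemize}
\item For (E1), $W_2=8(z_1z_2+3)(3+\tau z_1z_2)$ on $\CV_2$. With its reflections, it fills case (III).
\item For (E4), $W_2=-4q(z_1-z_2)^2$. It is the choice $p_i=c_i^2$ in case (II).
\item For (E2) and (E3) with $\tau=0$, $T$ is a multiple of $z\Pi(w)$ and of $zw^2$ respectively. These are four rays in case (I).
\end{itemize}
By Proposition \ref{multi}, the rest of (I), the other equations in (II), and (IV) have no multilinear form.

Some of these remaining equations are elementary. Take (E3) with $\tau=0$ and $\delta=1$, and write its field as $\tanh\vartheta$. Then $u=\vartheta_{00}+\vartheta_{10}$ satisfies
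\[
u_{00}+u_{11}-u_{10}-u_{01}=h(u_{00}+u_{01})+h(u_{10}+u_{11}),\qquad h(x)=\operatorname{arsinh}(q\sinh x).
\]
By Lemma \ref{sym}(b) this equation is $A_\infty$-integrable. It belongs to case (I), with $T$ a multiple of $zw^2(w^2-1)$.

\section{Concluding remarks}\label{s4}

For the linear part (\ref{Q}) and $\rho_2\not\equiv0$, the multiscale test is now solved at all orders and for any nonlinearity. One admissible wave number decides the outcome. An equation that passes is determined by its quadratic terms or, if these are removable, by its cubic terms. Proposition \ref{main} does not depend on the classification in \cite{HLS}. That classification is used only for the necessity of the list in Proposition \ref{multi} and for the sharpness of the order $\ep^7$.

Proposition \ref{main} also covers the odd equations with the second dispersive linear part of \cite{HLS}, that of the class $\CQ^-$. The substitution $u\mapsto(-1)^nu$ takes them to odd equations (\ref{Q}), so those that pass the test are the images of case (I). When even terms are present, the zero harmonic of $\CQ^-$ is resonant, and that case is not treated here.

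We have not proved that all the formal equations of Proposition \ref{main} have convergent representatives. Closed forms for the non-multilinear equations in (II) and for (IV) remain to be found. Some members of (I) may be related to the multi-quadratic equations of \cite{AN}.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{geo}]
(a) With $A_\pm=\prod(1\pm z_i)$ and $B_\pm=\prod(z_i\pm q)$,
\[
D_N=A_+B_++A_-B_-+a(A_+B_-+A_-B_+).
\]
For $N\ge3$ the four products $A_\pm,B_\pm$ are independent linear forms in $s_0,\dots,s_N$. Since $a^2\ne1$, the rank is four. For $N=2$ we have $d=(s_0+s_2)(q^2s_0+s_2)-s_1^2$, of rank three.

(b) By (a), the symmetric group permutes the irreducible factors of $D_N$ transitively. So the sets of variables of the factors are all the subsets of some size $k$. Each variable occurs in at most two factors, so $\binom{N-1}{k-1}\le2$. For $N\ge4$ this gives $k=1$ or $k=N$.

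If $k=1$, then $D_N=\prod f(z_i)$ with $f$ quadratic. This is a product of two linear forms in $s_0,\dots,s_N$, contrary to (a).

If $k=N$ and $D_N$ is reducible, there are two multilinear factors. If transpositions preserve each factor up to a constant, the factors are symmetric, again contrary to (a). Otherwise transpositions interchange them, and $D_N|_{z_1=z_2}$ is a square. But at $z_N=1$, $D_N$ is a nonzero multiple of
\begin{equation}\label{z1}
\prod_{i<N}(1+z_i)\Big[\prod_{i<N}(z_i+q)-\prod_{i<N}(z_i-q)\Big],
\end{equation}
in which $1+z_3$ is a simple factor even when $z_1=z_2$.

(c) The variety is given by $g(-z_0)g(z_1)\cdots g(z_N)=(1,1)$, which is symmetric in $-z_0,z_1,\dots,z_N$. By (b), $z_i^2\ne z_j^2$ at a generic point. The logarithmic derivative of $g$ is $\big(2/(1-z^2),\,2q/(q^2-z^2)\big)$, and its values at $z_i$ and $z_j$ are independent when $z_i^2\ne z_j^2$. So the equation can be solved locally for any two of the variables.

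(d) The polynomial $P(h\,\cdot)$ must be a multiple of $P$, and all four coefficients of $P$ are nonzero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{corner}]
The polynomial $D_N(z_1,z_2,\cdot)$ vanishes identically. The product of the remaining $g(z_i)$ fills an open set, so $\be_{\{1,2\}}=0$. This means that $\{z_1,z_2\}$ is $\{1,-1\}$ or $\{q,-q\}$. The substitution $z\mapsto q/z$ interchanges $K$ and $\Omega$, so we may take the first case. The other variables are free on $\CD$.

Write the curve $P=0$ as $K=\ell(\Omega)$, and let $I=\{3,\dots,N\}$. On $\CV_N$ we have $K_1K_2=\ell(\Omega_1\Omega_2\Omega_I)/K_I$. This function is regular at a generic point of $\CD$, where $\Omega_1\Omega_2=1$. By (\ref{rec}), it suffices to show that $\be_S/D_S$ is regular there for every channel $S$.

If $S$ does not contain both $1$ and $2$, then $D_S$ does not vanish identically on $\CD$; see (\ref{z1}). Otherwise write $S=\{1,2\}\cup S'$, and let $S''=I\setminus S'\ne\emptyset$. Then $\be_S/D_S=(1,K_S,\Omega_S,K_S\Omega_S)/P_S$, and the vanishing of $P_S$ on $\CD$ would mean
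\[
\ell(\Omega_I)=\ell(\Omega_{S'})K_{S''}.
\]
Vary one $z_j$ with $j\in S''$. Lemma \ref{geo}(d) then forces $\Omega_{I\setminus\{j\}}=1$ identically. This is false, because $I\setminus\{j\}$ is not empty.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} V.E. Adler, On a discrete analog of the Tzitzeica equation, arXiv:1103.5139.
\bibitem{ABS} V.E. Adler, A.I. Bobenko, Yu.B. Suris, Classification of integrable equations on quad-graphs. The consistency approach, Commun. Math. Phys. 233 (2003) 513.
\bibitem{AN} J. Atkinson, M. Nieszporski, Multi-quadratic quad equations: integrable cases from a factorised-discriminant hypothesis, arXiv:1204.0638.
\bibitem{DMS} A. Degasperis, S.V. Manakov, P.M. Santini, Multiple-scale perturbation beyond the nonlinear Schr\"odinger equation. I, Physica D 100 (1997) 187.
\bibitem{DP} A. Degasperis, M. Procesi, Asymptotic integrability, in \emph{Symmetry and Perturbation Theory}, World Scientific, 1999.
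\bibitem{D} P. Dorey, Exact S-matrices, arXiv:hep-th/9810026.
\bibitem{DPo} P. Dorey, D. Polvara, Tree level integrability in 2d quantum field theories and affine Toda models, arXiv:2111.02210.
\bibitem{FX} A.P. Fordy, P. Xenitidis, $\mathbb Z_N$ graded discrete Lax pairs and integrable difference equations, J. Phys. A 50 (2017) 165205.
\bibitem{G} B. Gabai, D. Maz\'a\v c, A. Shieber, P. Vieira, Y. Zhou, No particle production in two dimensions: recursion relations and multi-Regge limit, arXiv:1803.03578.
\bibitem{GRSW} B. Grammaticos, A. Ramani, C. Scimiterna, R. Willox, Miura transformations and the various guises of integrable lattice equations, J. Phys. A 44 (2011) 152004.
\bibitem{HLS} R. Hern\'andez Heredero, D. Levi, C. Scimiterna, High order multiscale analysis of discrete integrable equations, arXiv:1311.1905.
\bibitem{LY} D. Levi, R.I. Yamilov, Generalized symmetry integrability test for discrete equations on the square lattice, arXiv:1011.0070.
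\bibitem{MN} A.V. Mikhailov, V.S. Novikov, Perturbative symmetry approach, J. Phys. A 35 (2002) 4775.
\bibitem{MX} A.V. Mikhailov, P. Xenitidis, Second order integrability conditions for difference equations. An integrable equation, arXiv:1305.4347.
\bibitem{SW} J.A. Sanders, J.P. Wang, On the integrability of homogeneous scalar evolution equations, J. Differential Equations 147 (1998) 410.
\bibitem{SHL} C. Scimiterna, M. Hay, D. Levi, On the integrability of a new lattice equation found by multiple scale analysis, arXiv:1401.5691.
\bibitem{X} P. Xenitidis, Determining the symmetries of difference equations, Proc. R. Soc. A 474 (2018) 20180340.
\bibitem{ZS} V.E. Zakharov, E.I. Schulman, On additional motion invariants of classical Hamiltonian wave systems, Physica D 29 (1988) 283.
\end{thebibliography}

\end{document}
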